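\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\s}{\vspace{0.2cm}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nor}{Nor}

\begin{document}

\title[Compact Riemann surfaces with $ag+b$ symmetries]{Classifying compact Riemann surfaces\\ with $ag+b$ symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Compact Riemann surfaces, group actions, admissible sequences}
\subjclass[2020]{30F10, 14H37, 30F35, 20H10, 57M60}

\begin{abstract}
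A sequence $ag+b$ is admissible, in the sense of Kulkarni, if for infinitely many $g$ it is the order of a group of automorphisms of a compact Riemann surface of genus $g$. Such surfaces have so far been classified one sequence at a time. In this article we treat all sequences with $a+b\neq 0$ at once. We decide which of them are admissible, and we prove that the number of surfaces and the number of topological classes of actions are given, for large $g$, by closed and effectively computable formulae in the prime factorisation of $ag+b$. This determines the genera in which the surface is unique. With no restriction on $a+b$, we also show that exactly fourteen non-constant sequences occur in every genus, and that only $4g+2$ and $8g$ single out one surface in almost every genus.
\end{abstract}

\maketitle

\section{Introduction}

By Hurwitz's theorem, a compact Riemann surface of genus $g\geqslant 2$ has at most $84(g-1)$ automorphisms. Many of the classical symmetric surfaces come in series whose number of automorphisms is a linear function of the genus. Let $a>0$ and $b$ be rational numbers. We say that $ag+b$ \emph{occurs} in genus $g$ if some compact Riemann surface of genus $g$ has a group of automorphisms of that order. Kulkarni \cite{K911} called the sequence \emph{admissible} if it occurs in infinitely many genera.

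Three questions go with this definition. Which sequences are admissible? Which surfaces and actions realise a given sequence? In exactly which genera is the surface determined by the order of the group?

\s

The last two questions have been studied for particular sequences. The curves
$$y^2=x^{2g+2}-1,\qquad W_{g,1}:y^2=x^{2g+1}-1,\qquad W_{g,2}:y^2=x(x^{2g}-1)$$
of Accola--Maclachlan \cite{Accola,Mac} and of Wiman have groups of order $8g+8$, $4g+2$ and $8g$. Kulkarni \cite{K91} proved that, for large $g$, the first one is determined by this order precisely when $g\not\equiv 3 \bmod 4$. For $4g+2$ he found an answer of another kind: uniqueness fails when $2g+1$ is $3$ or $9$ times a product of primes congruent to $1$ modulo $3$. The sequences $4g$ and $4g+4$ were considered in \cite{BCI} and \cite{CI}. Reyes-Carocca and Speziali \cite{RS} dealt with $3g$ and $3g+3$, and showed that for $g \geqslant 3$ the order $3g$ determines the surface exactly when $g$ is odd and different from $21$. They stress the general problem of finding the largest set of genera in which a sequence determines the surface. That problem is our starting point.

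Sequences that occur in \emph{every} genus have also received attention. The largest ones carried by a family of dimension $0,1,2$ and $3$ are $8g+8$, $4g+4$, $4g-4$ and $2g-2$; see \cite{IRR} and the references therein.

\s

We answer the first question for all sequences, and the other two, in large genus, for all sequences that are not multiples of $g-1$. Our results are as follows.

\s

{\bf a.} We give a criterion for admissibility and show that it is decidable.

\s

{\bf b.} If $a+b\neq0$, the number of surfaces of genus $g$ with a group of order $ag+b$ is given by a closed formula, beyond an explicit bound on $g$.

\s

{\bf c.} For these sequences, the genera in which the surface is unique are described by congruences and by the number of prime divisors of $ag+b$ in certain residue classes. Thus the two phenomena found by Kulkarni are the only ones.

\s

{\bf d.} For these sequences, we classify the actions topologically, and obtain a closed formula for the number of classes of each dimension.

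\s

{\bf e.} Exactly fourteen sequences occur in every genus, and no other sequence occurs in almost every genus.

\s

{\bf f.} The two Wiman curves are the only series of surfaces that a linear number of symmetries determines in almost every genus.

\s

Several ingredients are known. The use of a large cyclic normal subgroup goes back to \cite{Accola} and \cite{K91}. The obstruction to admissibility in Theorem \ref{adm} was found for the modular group by Greenberg \cite{Gr} and, in the triangular case, by Conder and Kulkarni \cite{CK}. So {\bf a} completes the line of work of \cite{K911} and \cite{CK}, and the main novelty lies in {\bf b}--{\bf f}. Describing cyclic coverings by eigenvectors in homology is the method that Jones and Surowski \cite{JS} applied to the Platonic maps. Result {\bf d} is an equivariant analogue of Nielsen's classification of cyclic actions by rotation angles \cite{Ni}.

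\section{Preliminaries}\label{prel}

All Fuchsian groups below have finite covolume. A group $\Lambda$ of \emph{signature} $(h;m_1,\ldots,m_r,\infty^c)$ has $c$ cusps and a presentation
$$\langle \alpha_i,\beta_i,x_j,z_l : x_j^{m_j}=\Pi_{i=1}^h[\alpha_i,\beta_i]\,\Pi_{j=1}^r x_j\,\Pi_{l=1}^c z_l=1\rangle .$$
Its \emph{measure} is $2h-2+\Sigma_j(1-1/m_j)+c$, and its \emph{dimension} is $3h-3+r+c$. Passing to a subgroup multiplies the measure by the index; this is the Riemann--Hurwitz formula. A \emph{ske} is an epimorphism $\theta:\Lambda\to G$ onto a finite group whose kernel $\Gamma$ is torsion-free. Then $G$ acts faithfully on the compactification of $\HH/\Gamma$, and $\Gamma$ has $\Sigma_l[G:\langle\theta(z_l)\rangle]$ cusps.

\s

Two actions are \emph{topologically equivalent} if an orientation-preserving homeomorphism conjugates one group into the other. The surfaces carrying a given topological class of actions form an irreducible subvariety of the moduli space, whose dimension is that of the signature \cite{B90}.

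Groups of dimension zero are \emph{triangle groups}. They are determined up to conjugation by their signature. A triangle group lies in only finitely many Fuchsian groups, and these are triangle groups; see \cite{Sing}. We write $\Nor(\Gamma)$ for the normaliser of $\Gamma$ in $\mathrm{PSL}_2(\mathbb R)$, which is again Fuchsian.

\s

We shall use Lucchini's theorem \cite{Lu}: a transitive permutation group of degree $n>1$ with cyclic point stabilisers has order at most $n(n-1)$.

\s

We denote by $\Z/n$ the cyclic group of order $n$, by $\mathbf D_n$ the dihedral group of order $2n$, by $\mathbf S_n$ the symmetric group, by $\Z_p$ the $p$-adic integers, by $v_p$ the $p$-adic valuation and by $\varphi$ the Euler function. \emph{Almost every} means outside a set of natural density zero. \emph{Computable} means computable from the given data by an algorithm contained in the proofs.

\section{Statement of the results}

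Throughout the article we write
\begin{equation}\label{basic}
\mu=\frac2a,\quad f=\frac{2(a+b)}{a},\quad N=ag+b,\quad\mbox{so that}\quad 2g-2=\mu N-f.
\end{equation}
The constant $C$ depends only on $a$, and is defined explicitly in \S\ref{red}.

\begin{theorem}\label{adm}
If $f=0$, then $ag+b$ is admissible if and only if $\mu$ is the measure of a signature without cusps. If $f\neq0$, then it can be admissible only if $f$ is a positive integer. In that case the following statements are equivalent.
\begin{enumerate}
\item The sequence is admissible.
\item The sequence occurs in one genus for which $N>Cf^3$.
\item There are a Fuchsian group $\Lambda$ of measure $\mu$ with $c\geqslant1$ cusps and a ske $\theta:\Lambda\to G$ such that $\Sigma_l[G:\langle\theta(z_l)\rangle]=f$, and either $c\geqslant2$ or $\theta(z_1)$ does not generate $G/[G,G]$.
\end{enumerate}
There is an algorithm that decides whether a given sequence is admissible.
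\end{theorem}

Note that (3) forces $f\geqslant2$, that is, $b\geqslant0$.

\begin{corollary}\label{slopes}
The number $a$ is the slope of an admissible sequence with $a+b\neq0$ if and only if $2/a$ is the measure of a signature with cusps that is not of the form $(0;m_1,\ldots,m_r,\infty)$ with pairwise coprime $m_j$. The slopes of this kind greater than $4$ are the numbers $4n/(n-1)$ with $n\geqslant2$.
\end{corollary}

The slopes $4n/(n-1)$ appear in \cite{DGT}, for groups with a cyclic subgroup of index two.

\s

In the next three statements $f\geqslant2$ is an integer, and $g$ ranges over the genera for which $N$ is an integer. Let $\nu(g)\leqslant\infty$ be the number of isomorphism classes of compact Riemann surfaces of genus $g$ having a group of automorphisms of order $N$. Let $\mathcal D$ consist of $2$ and of the divisors $D>1$ of $f$. Given a multiple $M$ of $2f$, let $N'$ be the largest divisor of $N$ coprime to $M$, and put
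$$\psi_D(N)=\prod_{p\mid N'}\big(\gcd(D,p-1)-1\big),\qquad \psi_\infty(N)=N\prod_{p\mid N'}\Big(1-\frac2p\Big),$$
where $p$ runs over primes. In particular $\psi_2=1$.

\begin{theorem}\label{count}
There is a computable integer $M$ with the following property. To each value of $\gcd(N,M)$ there correspond a computable subset $\mathcal D'\subset\mathcal D$ and computable rational numbers $\alpha_D$ such that, whenever $N>Cf^3$,
$$\nu(g)=\begin{cases}\infty&\mbox{if }\psi_D(N)\neq0\mbox{ for some }D\in\mathcal D',\\[1mm]
\displaystyle\sum_{D\in\mathcal D\cup\{\infty\}}\alpha_D\,\psi_D(N)&\mbox{otherwise.}\end{cases}$$
\end{theorem}

For $\ell\in(\Z/f)^*$, let $\omega_\ell$ be the number of primes $p\mid N'$ with $p\equiv\ell \bmod f$. The case $n=1$ of the next result solves the uniqueness problem.

\begin{corollary}\label{unique}
Let $n\in\{0,1,2,\ldots,\infty\}$. There are computable integers $g_0$ and $\omega$ such that, for $g\geqslant g_0$, whether $\nu(g)=n$ depends only, and in a computable way, on $\gcd(N,M)$ and on the numbers $\min(\omega,\omega_\ell)$.

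It is decidable whether the set $\{g:\nu(g)=n\}$ is infinite. Up to a set of density zero, this set is a computable finite union of arithmetic progressions.
\end{corollary}

The next theorem also covers families of positive dimension. A \emph{weight modulo $n$} is an $f$-tuple of units of $\Z/n$ with sum zero, taken up to multiplication by a unit. For $R\leqslant\mathbf S_f$, let $\Psi_R(n)$ be the number of weights modulo $n$ fixed by $R$. This function is multiplicative, and is evaluated in \eqref{Psi} below. Let $\tau_d(g)$ be the number of topological classes of $d$-dimensional actions of groups of order $N$ in genus $g$.

\begin{theorem}\label{top}
The integer $M$ can be chosen so that the following statements hold whenever $N>Cf^3$.
\begin{enumerate}
\item A group $G$ of order $N$ acting on a surface $X$ of genus $g$ preserves a canonical set $B$ of $f$ points, and has a cyclic normal subgroup $K$ of order $N'$ fixing each of them. The elements of $K$ that rotate by $2\pi/N'$ around the points of $B$ form a weight modulo $N'$.
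\item Two such actions are topologically equivalent if and only if there is a topological equivalence between the induced actions of $G/K$ on $X/K$ that matches the images of the sets $B$ and the weights.
\item For each $d\geqslant0$,
$$\tau_d(g)=\sum_{R\leqslant\mathbf S_f}\gamma_R\,\Psi_R(N').$$
Here, for each value of $\gcd(N,M)$, the coefficient $\gamma_R$ is a computable polynomial over $\Q$ in the numbers $p^{v_p(N)}$ with $p\mid M$.
\end{enumerate}
\end{theorem}

In the last two theorems there is no restriction on $a+b$.

\begin{theorem}\label{fourteen}
A sequence $ag+b$ with $a>0$ occurs in almost every genus if and only if it occurs in every genus $g\geqslant2$, if and only if it is one of
$$g-1,\quad g,\quad g+1,\quad 2g-2,\quad 2g,\quad 2g+1,\quad 2g+2,$$
$$3g,\quad 4g-4,\quad 4g,\quad 4g+2,\quad 4g+4,\quad 8g,\quad 8g+8.$$
\end{theorem}

\begin{theorem}\label{wiman}
A sequence $ag+b$ with $a>0$ is realised by a unique Riemann surface in almost every genus if and only if it is $4g+2$ or $8g$. The surface is then $W_{g,1}$ or $W_{g,2}$, respectively. The only sequence realised by a unique surface in all large genera is $8g$.
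\end{theorem}

\begin{remark}
We do not classify the surfaces when $a+b=0$, and no formula like the one in Theorem \ref{count} can hold for all those sequences. Such a formula forces the series $\Sigma\, g^{-s}$, taken over the genera in which an admissible sequence occurs, to have abscissa of convergence $0$ or $1$. For $84(g-1)$ the abscissa is $1/3$, by a theorem of Larsen \cite{La}.
\end{remark}

\section{Orientably-regular hypermaps}

Fix $m_1,m_2$ with $1/m_1+1/m_2<1$, and fix $f\geqslant2$. The orientably-regular hypermaps of type $(m_1,m_2,n)$ with $f$ hyperfaces correspond to the torsion-free normal subgroups of index $fn$, with $f$ cusps, of the group of signature $(0;m_1,m_2,\infty)$. Lemma \ref{sterile} and Proposition \ref{global} below therefore give the following result.

\begin{theorem}
For a suitable $M$ and all large $n$, the number of orientably-regular hypermaps of type $(m_1,m_2,n)$ with $f$ hyperfaces is $\Sigma_D\,\alpha_D\psi_D(fn)$. Here $D>1$ runs over the divisors of $\gcd(m_1,m_2,f)$, and the $\alpha_D$ are non-negative integers depending only on $\gcd(fn,M)$.
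\end{theorem}

For maps we have $m_2=2$. So the number of orientably-regular maps with a given valency and a given number of faces is an eventually periodic function of the face length.

\section{Reduction to cyclic coverings}\label{red}

Let $u$ be the denominator of $\mu$. Put
$$L=\lceil2\mu+6\rceil,\qquad C_0=u,\qquad C_{j+1}=2LC_j^2,\qquad C(\mu)=2C_L.$$

\begin{lemma}\label{egypt}
Let $(h;m_1,\ldots,m_n)$, with $2\leqslant m_1\leqslant\cdots\leqslant m_n\leqslant\infty$, be a signature of measure $\mu-\eta$, where $|\eta|<1/C(\mu)$. Then there is $0\leqslant r\leqslant n$ such that
$$m_1\cdots m_r\leqslant C(\mu)\quad\mbox{and}\quad\Sigma_{i>r}1/m_i=\eta.$$
\end{lemma}

\begin{proof}
From $n/2-2\leqslant\mu+1$ we get $n\leqslant L$. If $\epsilon_j=2h-2+n-\mu-\Sigma_{i\leqslant j}1/m_i$, then
$$\Sigma_{i>j}1/m_i=\epsilon_j+\eta.$$
Suppose that $um_1\cdots m_j\leqslant C_j$, as is the case for $j=0$, and that $\epsilon_j\neq0$. Then $|\epsilon_j|\geqslant1/C_j>2|\eta|$. The left-hand side above is non-negative, so $\epsilon_j>0$ and that side exceeds $1/(2C_j)$. Hence $j<n$ and $m_{j+1}\leqslant2LC_j$, which gives $um_1\cdots m_{j+1}\leqslant C_{j+1}$. The process must stop at some $r\leqslant n$ with $\epsilon_r=0$.
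\end{proof}

Taking $\eta=0$, we see that there are finitely many signatures of measure $\mu$, and that in each of them the product of the finite periods is at most $C(\mu)$. We define
$$C=\max\{C(\mu/j): j\in\Z,\ 1\leqslant j\leqslant42\mu+1\}.$$

For a Fuchsian group $\Lambda$ with cusps, let $\cN(\Lambda,N)$ be the set of its torsion-free normal subgroups of index $N$ with exactly $f$ cusps. If $\Lambda$ has measure $\mu$, each of them gives an action of a group of order $N$ in the genus $g$ determined by \eqref{basic}. For large $N$ the converse holds.

\begin{proposition}\label{cusps}
Assume $f\neq0$ and $N>C|f|$. Let a group $G$ of order $N$ act on a surface $X$ of genus $g$, and let $B$ be the set of points whose stabiliser has order greater than $C$. Then $|B|=f$, and $B$ does not depend on $G$. Consequently
$$X-B\cong\HH/\Gamma\quad\mbox{and}\quad G=\Lambda/\Gamma,$$
where $\Lambda$ has measure $\mu$ and $\Gamma\in\cN(\Lambda,N)$. Two such surfaces are isomorphic if and only if the corresponding groups $\Gamma$ are conjugate.
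\end{proposition}

\begin{proof}
The signature of the action has measure $\mu-f/N$. By Lemma \ref{egypt} we have $f=\Sigma_{i>r}N/m_i$, so $f$ is a positive integer. Moreover $m_i\leqslant C$ for $i\leqslant r$, while $m_i\geqslant N/f>C$ for $i>r$. Thus $|B|=f$.

The group $\Aut(X)$ has order $jN$ with $j\leqslant84(g-1)/N<42\mu$, and
$$2g-2=(\mu/j)(jN)-f.$$
By the same argument, exactly $f$ points have a stabiliser of order greater than $C$ in $\Aut(X)$. They include the points of $B$, so $B$ is intrinsic to $X$. The remaining assertions follow by uniformising $X-B$.
\end{proof}

From now on $f$ is a positive integer, unless otherwise stated. Let $\Lambda$ have signature $(h;m_1,\ldots,m_r,\infty^c)$ with $c\geqslant1$. A \emph{base} of $\Lambda$ is a normal subgroup $\Pi$ of finite index that has exactly $f$ cusps, permuted faithfully by $Q=\Lambda/\Pi$. Since $|Q|$ divides $f!$, there are finitely many bases. For $\Gamma\in\cN(\Lambda,N)$, the kernel of the action of $\Lambda$ on the cusps of $\Gamma$ is a base, which we call \emph{the base of $\Gamma$}.

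To a base we attach the following objects.
\begin{itemize}
\item The compactification $Y$ of $\HH/\Pi$, and its set of cusps, again denoted by $B$. The group $Q$ has $c$ orbits on $B$, with cyclic stabilisers.
\item The $Q$-module $A=\Pi/[\Pi,\Pi]$, and the classes $\delta_P\in A$ of positive loops around the points $P\in B$. We have $q\delta_P=\delta_{qP}$. The torsion of $A$ is generated by the classes of elliptic elements. Dividing by it gives $H_1(Y-B,\Z)$, and dividing further by the $\delta_P$ gives $H_1(Y,\Z)$.
\item The largest abelian quotient $\bar Q=Q/Q_0$ in which the stabilisers of the points of $B$ become trivial, and its order $D$. Note that $D$ divides $f$.
\end{itemize}
We call the base \emph{fertile} if $c\geqslant2$ or $D>1$.

A homomorphism $\phi$ from $A$ to a commutative ring is a \emph{$\chi$-eigenvector} if $\phi\circ q=\chi(q)\phi$ for all $q\in Q$, where $\chi$ is a character of $Q$ with values in the units of the ring.

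\begin{lemma}\label{eigen}
The members of $\cN(\Lambda,|Q|k)$ with base $\Pi$ correspond bijectively to the homomorphisms $\phi:A\to\Z/k$, taken up to units, such that
\begin{enumerate}
\item[(i)] $\phi$ is a $\chi$-eigenvector for some $\chi$;
\item[(ii)] $\phi(\delta_P)$ is a unit for every $P\in B$;
\item[(iii)] $\phi(x)\neq0$ for every $x\in\Pi$ of prime order.
\end{enumerate}
The character $\chi$ is determined by $\phi$ and factors through $\bar Q$.
\end{lemma}

\begin{proof}
A normal subgroup $\Gamma$ of finite index in $\Pi$ has $f$ cusps if and only if each loop around a cusp generates $\Pi/\Gamma$. This says that $\Gamma$ is the kernel of some $\phi$ satisfying (ii). Then (i) says that $\Gamma$ is normal in $\Lambda$, and (iii) that it is torsion-free. Finally, $\chi(q)=\phi(\delta_{qP})/\phi(\delta_P)$ for every $P$.
\end{proof}

\begin{lemma}\label{sterile}
If the base of $\Gamma\in\cN(\Lambda,N)$ is not fertile, then $N\leqslant m_1\cdots m_rf^3$.
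\end{lemma}

\begin{proof}
Here $Q$ is transitive on $B$ and $\chi$ is trivial, so all the $\phi(\delta_P)$ are the same unit. The element $\Sigma_P\delta_P$ is a sum of elliptic classes, so it is killed by $m_1\cdots m_r$. Hence $k$ divides $m_1\cdots m_rf$. By Lucchini's theorem, $|Q|\leqslant f^2$.
\end{proof}

\section{Counting cyclic coverings}\label{local}

Fix $\Lambda$ and a base $\Pi$. For later use we also fix a subgroup $H$ of finite index in $\Lambda$, and we count the groups $\Gamma$ with base $\Pi$ that lie in $H$. There are none unless $H\supset[\Pi,\Pi]$, so we assume this. Let $A_H$ be the image of $H\cap\Pi$ in $A$, and let $A_{H,p}$ be the kernel of the projection of $A$ onto the $p$-primary part of $A/A_H$.

For a prime $p$ and $e\geqslant0$, let $\Phi_p(e)$ be the set of homomorphisms $\phi:A\to\Z/p^e$, up to units, that satisfy (i), (ii), condition (iii) for the elements of order $p$, and
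\begin{enumerate}
\item[(iv)] $\ker\phi\subset A_{H,p}$.
\end{enumerate}
Write $n_p(e)=|\Phi_p(e)|$. Lemma \ref{eigen} and the Chinese remainder theorem give a bijection
\begin{equation}\label{product}
\{\Gamma\in\cN(\Lambda,|Q|k):\Gamma\mbox{ has base }\Pi,\ \Gamma\subset H\}\ \longleftrightarrow\ \prod_p\Phi_p(v_p(k)).
\end{equation}

Put $E=4\,f!\,m_1\cdots m_r[\Lambda:H]$. Given a prime $p$, we write $s=v_p(E)$, and call $p$ \emph{good} if $s=0$ and \emph{bad} otherwise. Note that $p^s$ kills the $p$-torsion of $A$, that $p^sA\subset A_{H,p}$, and that $n_p(0)=1$ for good $p$.

Let $e\geqslant\max(1,2s)$. Every unit of $\Z/p^e$ whose order divides $f!$ can be written uniquely as
\begin{equation}\label{unit}
u_0(1+p^{e-s}u_1),\quad\mbox{with $u_0$ a root of unity in $\Z_p$ and }u_1\in\Z/p^s.
\end{equation}
Thus a character $\chi:\bar Q\to(\Z/p^e)^*$ has the form $\chi_0(1+p^{e-s}\chi_1)$, where $\chi_0:\bar Q\to\Z_p^*$ is a character. We denote by $W_{\chi_0}$ the module of $\chi_0$-eigenvectors in $H^1(Y,\Z_p)\subset\Hom(A,\Z_p)$. Its elements are reduced modulo $p^e$ when needed.

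\begin{lemma}\label{lift}
Let $e\geqslant\max(1,2s)$, and let $\xi:A\to\Z/p^e$ be a $\chi$-eigenvector, with $\chi$ as above. Then $p^{2s}\xi$ is the reduction of a $\chi_0$-eigenvector $\tilde\xi:A\to\Z_p$. If $\xi$ factors through $H_1(Y,\Z)$, we can take $\tilde\xi\in W_{\chi_0}$.
\end{lemma}

\begin{proof}
The map $p^s\xi$ is a $\chi_0$-eigenvector and kills the torsion of $A$. Lift it to a homomorphism $\xi':A\to\Z_p$, which we take to factor through $H_1(Y,\Z)$ if $\xi$ does. As $p^s/|Q|\in\Z_p$, we may put $\tilde\xi=(p^s/|Q|)\,\Sigma_{q\in Q}\chi_0(q)^{-1}\xi'\circ q$.
\end{proof}

\subsection*{Good primes}

\begin{lemma}\label{good}
Let $p$ be good and $e\geqslant1$. The map $\phi\mapsto(\phi(\delta_P))_{P\in B}$ sends $\Phi_p(e)$ onto the set of $Q$-invariant weights modulo $p^e$. Its fibre through $\phi$ is $\phi+W_{\chi_0}$.
\end{lemma}

\begin{proof}
Conditions (iii) and (iv) are void, and $\Hom(A,\Z/p^e)=H^1(Y-B,\Z/p^e)$. The tuples $(\phi(\delta_P))$ coming from this group are those with sum zero. An invariant weight $\rho$ satisfies $\rho_{qP}=\chi(q)\rho_P$ for some character $\chi$. Take any $\phi$ with $\phi(\delta_P)=\rho_P$. Then $|Q|^{-1}\Sigma_q\chi(q)^{-1}\phi\circ q$ is an eigenvector with the same values on the $\delta_P$. The difference of two such eigenvectors factors through $H_1(Y,\Z)$, and Lemma \ref{lift} applies to it.
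\end{proof}

Invariant weights are easily counted. Let $R\leqslant\mathbf S_f$ have $c$ orbits, and let $\bar R$ be its largest abelian quotient in which the point stabilisers become trivial. For $p>f$ and $e\geqslant1$,
\begin{equation}\label{Psi}
\Psi_R(p^e)=\big(|\Hom(\bar R,\mathbb F_p^*)|-1\big)\varphi(p^e)^{c-1}+p^{(e-1)(c-2)}\,\frac{(p-1)^{c-1}+(-1)^c}{p}.
\end{equation}
Indeed, an invariant weight is given by a character of $\bar R$ and one unit for each orbit, up to a common factor. If the character is non-trivial, the sum over each orbit vanishes automatically. If it is trivial, then since the orbit lengths are units we are counting $c$-tuples of units with sum zero.

In particular, for good $p$ and $e\geqslant1$,
\begin{equation}\label{nonzero}
n_p(e)>0\iff c\geqslant2\ \mbox{ or }\ \gcd(D,p-1)>1.
\end{equation}

Suppose now that $\Lambda$ is a triangle group. Then $Y/Q_0\to Y/Q$ is a covering of the sphere branched over at most $3-c$ points. So $Y/Q_0$ has genus zero, and every $W_{\chi_0}$ vanishes. Also $\bar Q$ is cyclic, and is trivial if $c\geqslant2$. Hence, for good $p$ and $e\geqslant1$,
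\begin{equation}\label{triangle}
n_p(e)=\gcd(D,p-1)-1,\qquad n_p(e)=1,\qquad n_p(e)=p^e(1-2/p)
\end{equation}
for $c=1,2,3$, respectively.

\subsection*{Bad primes}

\begin{lemma}\label{smith}
Let $T$ be a matrix over $\Z_p$ with $n$ columns and kernel of rank $\kappa$. Fix vectors $\bar y,w$ over $\Z_p$ and an integer $t\geqslant0$. For large $e$, the number of $y\in(\Z/p^e)^n$ such that
$$y\equiv\bar y \bmod p^t\quad\mbox{and}\quad Ty\equiv p^{e-t}w \bmod p^e$$
is $\lambda p^{e\kappa}$, where $\lambda\geqslant0$ is rational and independent of $e$.
\end{lemma}

\begin{proof}
By the Smith normal form we may assume that $T$ is diagonal, with non-zero entries $p^{t_i}$. Let $e\geqslant2t+\max t_i$. The equation $p^{t_i}y_i\equiv p^{e-t}w_i$ has $p^{t_i}$ solutions, all divisible by $p^t$. So all of them or none of them satisfy $y_i\equiv\bar y_i$, independently of $e$. A zero row gives a condition on $w$ that does not involve $e$. Each of the $\kappa$ free variables takes $p^{e-t}$ values.
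\end{proof}

\begin{lemma}\label{bad}
Let $p$ be bad. There is a computable $e_0$ such that $n_p(e)$ vanishes for all $e\geqslant e_0$ or for no $e\geqslant e_0$. If $\Lambda$ is a triangle group, then for $e\geqslant e_0$ the number $n_p(e)$ is constant if $c\leqslant2$, and is a constant multiple of $p^e$ if $c=3$.
\end{lemma}

\begin{proof}
Choose generators $a_1,\ldots,a_n$ of $A$, and identify $\phi$ with $y=(\phi(a_i))$. For $e\geqslant2s$, sort the homomorphisms representing elements of $\Phi_p(e)$ according to the following data:
\begin{itemize}
\item the pair $(\chi_0,\chi_1)$;
\item the reduction $\bar y$ of $y$ modulo $p^s$;
\item the values of $\phi$, which lie in $p^{e-1}\Z/p^e\cong\Z/p$, on the finitely many classes of elements of $\Pi$ of order $p$.
\end{itemize}
These data range over a finite set independent of $e$, and they decide whether (ii), (iii) and (iv) hold. Once they are fixed, condition (i) reads
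$$\phi(qa_i)-\chi_0(q)\phi(a_i)\equiv p^{e-s}\chi_0(q)\chi_1(q)\bar y_i \bmod p^e.$$
Together with the relations of $A$ and the prescribed values, this is a system as in Lemma \ref{smith}, with $t=s$. The number $\kappa$ is the dimension of the $\chi_0$-eigenspace of $\Hom(A,\Q_p)$. Dividing by $\varphi(p^e)$, we find that for large $e$ the number $n_p(e)$ is a fixed sum of terms $\lambda p^{e(\kappa-1)}$ with $\lambda\geqslant0$. Systems with $\kappa=0$ do not contribute, because their solutions are divisible by $p$ for large $e$, against (ii).

If $\Lambda$ is a triangle group, then $W_{\chi_0}=0$. So $\kappa$ is the dimension of the $\chi_0$-eigenspace of $\{\rho\in\Q_p^B:\Sigma\rho_P=0\}$. This is at most $1$ if $c\leqslant2$, and is $2$ if $c=3$.
\end{proof}

\begin{proposition}\label{global}
Let $\Pi$ be a fertile base of $\Lambda$. There is a computable integer such that the following statements hold for each of its multiples $M$ and all $N\geqslant1$.
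\begin{enumerate}
\item Put $D^*=D$ if $c=1$, and $D^*=2$ otherwise. Some $\Gamma\in\cN(\Lambda,N)$ has base $\Pi$ if and only if $\psi_{D^*}(N)\neq0$ and $\gcd(N,M)$ lies in a certain computable set.
\item If $\Lambda$ is a triangle group, the number of $\Gamma\in\cN(\Lambda,N)$ with base $\Pi$ contained in $H$ is $\alpha\psi_D(N)$, $\alpha\psi_2(N)$ or $\alpha\psi_\infty(N)$, for $c=1,2$ or $3$, respectively. Here $\alpha$ is a computable rational number depending only on $\gcd(N,M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be a multiple of $E\prod_{p\mid E}p^{e_0}$, and apply \eqref{product} with $k=N/|Q|$. For (1) we take $H=\Lambda$. The number $\gcd(N,M)$ decides whether $k$ is an integer. For $p\mid M$ it either determines $v_p(k)$, or ensures that $v_p(k)$ is in the range of Lemma \ref{bad} (for bad $p$) or of \eqref{nonzero} and \eqref{triangle} (for good $p$). The factors with $p\nmid M$ are given by \eqref{nonzero} and \eqref{triangle}.
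\end{proof}

\section{Proof of Theorem \ref{adm}}

If $f=0$, an action of order $N$ has a signature of measure $\mu$. Conversely, a cocompact Fuchsian group of measure $\mu$ has torsion-free normal subgroups of arbitrarily large finite index.

If $f\neq0$ and the sequence is admissible, then $f$ is a positive integer by Proposition \ref{cusps}. Clearly (1) implies (2).

Let $\theta:\Lambda\to G$ be a ske whose kernel $\Gamma$ has $f$ cusps and base $\Pi$. Since $\Pi/\Gamma\subset\langle\theta(z_1)\rangle$, the group $\bar Q$ is the quotient of $G/[G,G]$ by the images of the $z_l$. So the last condition in (3) says exactly that $\Pi$ is fertile. Hence (2) implies (3), by Proposition \ref{cusps} and Lemma \ref{sterile}.

Assume (3). Let $p\equiv1 \bmod f$ be a good prime not dividing $|G|$. By \eqref{nonzero} we have $n_p(1)>0$, so $\cN(\Lambda,p|G|)$ is non-empty by \eqref{product}. There are infinitely many such primes, and (1) follows.

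Finally, by \eqref{product} and Lemma \ref{bad}, statement (3) holds if and only if there is a fertile base, in a group of measure $\mu$, such that each bad prime $p$ has $n_p(e)>0$ for some $e\leqslant e_0$. This is a finite check, as is the condition for $f=0$. \qed

\subsection*{Proof of Corollary \ref{slopes}}
If $c\geqslant2$, any ske satisfies (3) for some $f$. If $c=1$, consider the quotient of $\Lambda/[\Lambda,\Lambda]$ by $z_1$. It is trivial exactly when $h=0$ and the $m_j$ are pairwise coprime, and then no ske of $\Lambda$ satisfies (3). Otherwise it has a non-trivial character of finite order, and we take a ske through which this character factors.

A signature with cusps and measure less than $1/2$ has the form $(0;m_1,m_2,\infty)$ with $1/2<1/m_1+1/m_2<1$. The pairs that are not coprime are $(2,2n)$ with $n\geqslant2$, giving $a=4n/(n-1)$, and $(3,3)$, giving $a=6$ again. \qed

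\section{Proof of Theorem \ref{count}}\label{pfcount}

Let $N>Cf^3$. By Lemmas \ref{egypt} and \ref{sterile}, only fertile bases occur below. We have $\nu(g)=\infty$ if and only if $\cN(\Lambda,N)$ is non-empty for some $\Lambda$ of measure $\mu$ and positive dimension. Proposition \ref{global}(1) puts this condition in the stated form.

In the remaining case, $\nu(g)$ equals the number $\nu_0(g)$ of surfaces with a triangular action of order $N$. We now compute $\nu_0(g)$ for all $N>Cf^3$. A surface may carry several such actions, so we count according to the full automorphism group.

\s

Let $\mathcal T$ be a set of representatives of the conjugacy classes of triangle groups $\Delta$ with cusps whose measure is $\mu/j$ for some integer $j=j(\Delta)$. Such a measure is at least $1/6$. So $j\leqslant6\mu$ and $\mathcal T$ is finite. Let $\mathcal L_\Delta$ be the finite set of triangle subgroups of index $j$ in $\Delta$, and put
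$$\mathcal X_\Delta=\{\Gamma\in\cN(\Delta,jN):\Nor(\Gamma)=\Delta\mbox{ and $\Gamma$ lies in a member of }\mathcal L_\Delta\}.$$
Two members of $\mathcal X_\Delta$ are conjugate if and only if they lie in the same orbit of $\Nor(\Delta)/\Delta$, which acts freely. By Proposition \ref{cusps},
$$\nu_0(g)=\sum_{\Delta\in\mathcal T}\frac{|\mathcal X_\Delta|}{[\Nor(\Delta):\Delta]}.$$

Apply M\"obius inversion on the finite poset of Fuchsian groups $\Delta'\supset\Delta$. It expresses the indicator function of the condition $\Nor(\Gamma)=\Delta$ as an integral combination of those of the conditions $\Gamma\unlhd\Delta'$. Then apply inclusion--exclusion over $\mathcal L_\Delta$, and separate the groups $\Gamma$ according to their bases. We obtain
$$\nu_0(g)=\Sigma_i\lambda_iT_i(N),$$
where the finite index set and the numbers $\lambda_i\in\Q$ do not depend on $N$. Here $T_i(N)$ counts the members of $\cN(\Delta_i,j_iN)$ that have a given base and lie in a given subgroup $H_i$ of finite index. The group $\Delta_i$ is a triangle group of measure $\mu/j_i$, and $H_i$ is contained in a triangle subgroup of $\Delta_i$ of measure $\mu$.

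Let $M$ be a common multiple of the $j_i$, of twice the denominator of $\mu$, and of the integers given by Proposition \ref{global} for all the cases involved. Then $\gcd(j_iN,M)$ depends only on $\gcd(N,M)$, and
$$\psi_D(j_iN)=\psi_D(N)\ \mbox{ for }D\in\mathcal D,\qquad\psi_\infty(j_iN)=j_i\psi_\infty(N).$$
Proposition \ref{global}(2) now gives $\nu_0(g)=\Sigma_D\alpha_D\psi_D(N)$.

All the steps are effective. They use subgroups of bounded index in finitely presented groups, the inclusions between triangle groups, and Smith normal forms of matrices whose entries are cyclotomic integers. \qed

\subsection*{Proof of Corollary \ref{unique}}
Some $\alpha_D$ may be negative, so we first bound the cancellation in the formula. Among the normal subgroups of finite index of a triangle group $\Delta$, at most
\begin{equation}\label{mult}
\Sigma_{\Delta'\supset\Delta}[\Nor(\Delta'):\Delta']
\end{equation}
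are conjugate to a given one. Indeed, two of them with the same normaliser $\Delta'$ can only be conjugate under $\Nor(\Delta')$. Every group counted by $T_i(N)$ gives a surface counted by $\nu_0(g)$. Hence $T_i(N)$ is at most a constant multiple of $\nu_0(g)$, and
$$|\alpha_D|\,\psi_D(N)\leqslant C'\nu_0(g)\quad\mbox{for all }D,$$
with $C'$ computable.

For $D\mid f$ we have $\psi_D(N)=\prod_\ell(\gcd(D,\ell-1)-1)^{\omega_\ell}$, where $0^0=1$. So for $\omega\geqslant1$ the numbers $\min(\omega,\omega_\ell)$ determine $\min(2^\omega,\psi_D(N))$. This settles the case $n=\infty$. For finite $n$, choose $\omega$ such that $2^\omega|\alpha_D|>C'n$ for all non-zero coefficients $\alpha_D$. As $\psi_\infty(N)\to\infty$ effectively, we can choose $g_0$ such that $\psi_\infty(N)\geqslant2^\omega$ and $N>Cf^3$ for $g\geqslant g_0$. Then the data in the statement either show that $\nu(g)>n$ or determine $\nu(g)$.

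An integer $N$ comes from an integer $g$ if and only if $\mu N-f$ is an even integer, and this depends only on $\gcd(N,M)$. Fix a value of this gcd for which it holds. By Dirichlet's theorem, every pattern of truncated values with some $\omega_\ell>0$ occurs infinitely often. The zero pattern occurs infinitely often exactly when the gcd has the same $p$-part as $M$ for some $p\mid M$. This proves decidability.

Finally, the sum of $1/p$ over the primes in each class $\ell$ diverges. So for almost every $g$ all the $\omega_\ell$ exceed $\omega$. For such $g$, whether $\nu(g)=n$ depends only on $\gcd(N,M)$, which is periodic in $g$. \qed

\section{Proof of Theorem \ref{top}}

Choose one group $\Lambda$ for each signature with cusps of measure $\mu$. Let $\mathscr A$ be the group of automorphisms of $\Lambda$ induced by the orientation-preserving homeomorphisms of $\HH$ that normalise $\Lambda$. By Proposition \ref{cusps}, the topological classes of actions correspond to the $\mathscr A$-orbits on the sets $\cN(\Lambda,N)$. The dimension of such a class is that of $\Lambda$.

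It suffices to consider one base $\Pi$ in each $\mathscr A$-orbit of bases, with stabiliser $\mathscr B\leqslant\mathscr A$. We use the notation of \S\ref{local} with $H=\Lambda$, and we must describe the $\mathscr B$-orbits on $\prod_p\Phi_p(v_p(k))$.

For $n\geqslant1$, let $\mathscr B(n)$ be the kernel of the action of $\mathscr B$ on $B$, on the torsion of $A$, and on $A/nA$. It is a normal subgroup of finite index. It acts trivially on $Q$, because $Q$ is faithful on $B$.

\s

{\it Claim 1.} Let $\phi\in\Phi_p(e)$ with $e\geqslant\max(1,2s)$. If $\sigma\in\mathscr B(n)$ and $v_p(n)\geqslant3s+j$ with $j\geqslant0$, then $\phi\circ\sigma-\phi\in p^jW_{\chi_0}$.

\s

The endomorphism $\sigma-1$ of $A$ is $Q$-equivariant, has image in $nA$, and factors through the free group $H_1(Y,\Z)$. So $\sigma-1=n\beta$, where $\beta:H_1(Y,\Z)\to A$ is equivariant modulo torsion. Then $p^s\phi\circ\beta$ is a $\chi$-eigenvector, and $p^{3s}\phi\circ\beta\in W_{\chi_0}$ by Lemma \ref{lift}. This proves the claim.

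\subsection*{Dragging a cusp}
Let $\pi:Y\to Z=Y/Q_0$ be the quotient map. The covering $Z\to Y/Q$ has group $\bar Q$ and is unramified over the cusps. Fix $P\in B$, and let $n_P$ be the ramification index of $\pi$ at $P$.

Represent $\gamma\in H_1(Z,\Z)$ by a loop based at $\pi(P)$ whose image in $Y/Q$ avoids the cone points and the other cusps of $\HH/\Lambda$. Drag the cusp under $P$ along this image, by an isotopy of $Y/Q$ that fixes those points. The isotopy lifts to $Z$, where it moves each point $q\pi(P)$, $q\in\bar Q$, around $q\gamma$. The final homeomorphism changes the class of an arc in $H_1(Z,\pi(B))$ by the loops that its endpoints travel. By duality it acts on $H_1(Z-\pi(B),\Z)$ as
$$v\mapsto v+\Sigma_{q\in\bar Q}\langle v,q\gamma\rangle\,\delta_{q\pi(P)},$$
where $\langle\,,\rangle$ is the intersection form of $Z$, with a suitable sign. Its $n$-th power acts by the same formula with $n\gamma$ in place of $\gamma$.

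Lift this homeomorphism to $\HH$, obtaining an element of $\mathscr A$. Since $\mathscr B(E^3)$ has finite index in $\mathscr A$, there is a multiple $n_0$ of $n_P$, independent of $\gamma$, such that the $n_0$-th power $\sigma_\gamma$ of this element lies in $\mathscr B(E^3)$.

Let $\chi_0:\bar Q\to\Z_p^*$ be a character. Every $\chi_0$-eigenvector $\xi:A\to\Z_p$ is $Q_0$-invariant, so it is pulled back from $H^1(Z-\pi(B),\Q_p)$. Therefore
\begin{equation}\label{drag}
\xi\circ\sigma_\gamma=\xi+\xi(\delta_P)\,w_\gamma,\quad\mbox{where}\quad w_\gamma(v)=\frac{n_0}{n_P}\sum_{q\in\bar Q}\chi_0(q)\langle\pi_*v,q\gamma\rangle.
\end{equation}
Note that $w_\gamma\in W_{\chi_0}$, and that $\sigma_\gamma$ acts trivially on $W_{\chi_0}$.

Let $w\in W_{\chi_0}$. By the transfer, $|Q_0|w$ is the pull-back of a $\chi_0$-eigenvector in $H^1(Z,\Z_p)$. By Poincar\'e duality the latter is $\langle\,\cdot\,,\gamma\rangle$ for some $\gamma\in H_1(Z,\Z_p)$, and for this $\gamma$ the formula gives $w_\gamma=(n_0/n_P)|Q|w$. Consequently, modulo any power of $p$, the vectors $w_\gamma$ with $\gamma\in H_1(Z,\Z)$ include all of $n_0|Q|W_{\chi_0}$.

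\subsection*{The orbits}
Put $E_1=n_0E^3$. Given a prime $p$, write $t=v_p(E_1)$. If $e>t$, we call $\phi\in\Phi_p(e)$ \emph{equivalent} to $\phi+p^tw$ for every $w\in W_{\chi_0}$. As $t\geqslant s$, the latter lies in $\Phi_p(e)$ and has the same character. If $e\leqslant t$, equivalence means equality. The group $\mathscr B$ permutes the equivalence classes.

\s

{\it Claim 2.} Two elements of $\prod_p\Phi_p(v_p(k))$ that are equivalent at every prime lie in the same $\mathscr B$-orbit.

\s

Let $\phi$ be the component at a prime $p$, and let $e=v_p(k)$. If $e\leqslant3s$, then $\sigma_\gamma$ fixes $\phi$. Otherwise $\phi\circ\sigma_\gamma-\phi$ lies in $W_{\chi_0}$ by Claim 1, so it is fixed by $\sigma_\gamma$. In both cases
$$\phi\circ\sigma_\gamma^i=\phi+i(\phi\circ\sigma_\gamma-\phi)\quad\mbox{for all }i.$$
In particular, $\sigma_\gamma^{p^e}$ fixes $\phi$.

Now let $e>t$. Applying \eqref{drag} to the lift of $p^{2s}\phi$ given by Lemma \ref{lift}, we get
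$$p^{2s}(\phi\circ\sigma_\gamma-\phi)=p^{2s}\phi(\delta_P)w_\gamma.$$
Take $i=p^{2s}k/p^e$. Then $\sigma_\gamma^i$ fixes the components at all other primes, and it adds to $\phi$ the vector $p^{2s}w_\gamma$ multiplied by a unit independent of $\gamma$. Since $t\geqslant2s+v_p(n_0|Q|)$, every element of $p^tW_{\chi_0}$ arises in this way. Treating one prime at a time proves the claim.

\s

If $p\nmid E_1$, then by Lemma \ref{good} the equivalence classes in $\Phi_p(e)$ are the $Q$-invariant weights modulo $p^e$. We take $M$ divisible by the integers $E_1$ of all the bases.

Statements (1) and (2) now follow. Indeed, $N'$ divides $k$, and we let $K$ be the subgroup of order $N'$ of the cyclic group $\Pi/\Gamma$. The weight in (1) is $(\phi(\delta_P))$ modulo $N'$. A topological equivalence of actions preserves $B$, $K$ and the weight. Conversely, an equivalence between the quotient actions as in (2) lets us assume that the two actions have the same $\Lambda$, the same base, the same components at the primes dividing $M$, and the same weight. Then Claim 2 applies.

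\subsection*{The formula}
By Claim 1, the group $\mathscr B(E^3E_1)$ fixes every equivalence class; for $e\leqslant t$ this is clear directly. Let $F=\mathscr B/\mathscr B(E^3E_1)$, a finite group. By Claim 2 and the orbit-counting lemma, the number of $\mathscr B$-orbits is
$$\frac1{|F|}\sum_{\sigma\in F}\prod_p n_p^\sigma(v_p(k)),$$
where $n_p^\sigma(e)$ is the number of equivalence classes in $\Phi_p(e)$ fixed by $\sigma$.

If $p\nmid E_1$, then $n_p^\sigma(e)=\Psi_R(p^e)$, where $R$ is the group of permutations of $B$ generated by $Q$ and $\sigma$. By \eqref{Psi}, for fixed $p$ this is a polynomial in $p^e$ for $e\geqslant1$. To obtain (3), after enlarging $M$ as in Proposition \ref{global}, it remains to show the following: if $p\mid E_1$, then $n_p^\sigma(e)$ is a polynomial in $p^e$ for large $e$.

Choose a representative $\sigma\in\mathscr B$. The class of $\phi$ is fixed if and only if
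$$\phi\circ\sigma-u\phi\in p^tW_{\chi_0}\quad\mbox{for some unit }u.$$
Evaluating on the $\delta_P$ shows that $u$ is determined by $\phi$ and that $u^{f!}=1$. So $u$ has the form \eqref{unit}. Sort the homomorphisms $\phi$ as in the proof of Lemma \ref{bad}, now recording also $u_0$, $u_1$ and the reduction of $y$ modulo $p^t$.

In the coordinates $y$, the module $W_{\chi_0}$ is defined by linear equations, so it is a direct summand of $\Z_p^n$. Let $T'$ be a projection with kernel $W_{\chi_0}$. A vector lies in $p^tW_{\chi_0}$ modulo $p^e$ if and only if it is divisible by $p^t$ and is killed by $T'$. For $e\geqslant2t$ the recorded data decide the first condition, and the second reads
$$T'(\phi\circ\sigma-u_0\phi)\equiv p^{e-s}u_0u_1T'\bar y \bmod p^e.$$
So Lemma \ref{smith} applies again. Each equivalence class consists of $\varphi(p^e)\,p^{(e-t)\operatorname{rank}W_{\chi_0}}$ homomorphisms. Hence $n_p^\sigma(e)$ is a Laurent polynomial over $\Q$ in $p^e$ for large $e$. As its values are integers, it is a polynomial.

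The group $\mathscr A$ has explicit finite generating sets, made of inner automorphisms, Dehn twists and half-twists. Thus $n_0$ and $F$ are computable, and so is the formula. \qed

\section{Proof of Theorem \ref{fourteen}}

The fourteen sequences occur in every genus. The three groups of order $8g+8$, $4g+2$ and $8g$ in the introduction have abelian subgroups of order $4g+4$, $4g+2$ and $4g$, and hence subgroups of order $2g+2$, $g+1$, $2g+1$, $2g$ and $g$. Write $\mathbf D_n=\langle x,y:x^n=y^2=(yx)^2=1\rangle$. The ske
$$(y,\ yx^{g-1},\ x^{g-1},\ yx,\ yx)$$
gives an action of $\mathbf D_{2g-2}$ of signature $(0;2,2,2,2,2)$, which accounts for $4g-4$, $2g-2$ and $g-1$. Finally, choose $\epsilon\in\{1,2\}$ with $3\nmid g+\epsilon$. Nakagawa's curve $y^3=x^\epsilon(x^g-1)$ has genus $g$ and an automorphism of order $3g$; see \cite{Na}.

\s

Conversely, assume that $ag+b$ occurs in almost every genus. It then occurs in two consecutive genera, so $a$ and $b$ are integers.

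\subsection*{Case 1} Assume $f\neq0$. By Theorem \ref{adm} and Corollary \ref{slopes}, we have $a\leqslant8$, $b\geqslant0$ and $a\mid2b$.

\s

{\it Claim.} The sequence occurs in every genus $g_1\geqslant2$.

\s

Let $N_1=ag_1+b$. Let $J$ be the product of $aN_1$ and the integers $E$ of all signatures with cusps of measure $\mu$. As $n$ runs over the positive integers congruent to $1$ modulo $J$, the genus $g=g_1+N_1(n-1)/a$ runs over an arithmetic progression, and $N=N_1n$. So $\cN(\Lambda,N_1n)$ is non-empty for some such $n$ and some $\Lambda$ of measure $\mu$. The primes dividing $n$ are good and do not divide $N_1$. Omitting their components in \eqref{product} gives a member of $\cN(\Lambda,N_1)$, and proves the claim.

\s

By \cite{B91}, the orders of the groups acting in genus two and in genus three are
$$\{1,2,3,4,5,6,8,10,12,16,24,48\}\quad\mbox{and}$$
$$\{1,2,3,4,6,7,8,9,12,14,16,21,24,32,48,96,168\}.$$
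The first set must contain $2a+b$, and the second $3a+b$. This leaves the following pairs.

\s
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$a$&$1$&$2$&$3$&$4$&$8$\\ \hline
$b$&$0,1,3,4,6$&$0,1,2,6,8$&$0$&$0,2,4$&$0,8$\\ \hline
\end{tabular}
\end{center}
\s

By the Riemann--Hurwitz formula, the order $p$ of an automorphism of prime order satisfies $p\leqslant g+1$ or $p=2g+1$. Genus four therefore excludes $g+3$ and $2g+6$, and genus seven excludes $g+4$, $g+6$ and $2g+8$. The eleven remaining sequences are in the list.

\subsection*{Case 2} Assume $f=0$, so that $N=a(g-1)$. We must prove that $a\in\{1,2,4\}$. We adapt the argument used in \cite{BJ} and \cite{IJR} for $g-1$ prime.

Let $J$ be a common multiple of $210$ and of the finite periods of all signatures of measure $\mu$. Consider the integers $n=pm$ with $p$ prime, $p\equiv-1 \bmod J$, $p>am$ and $\gcd(m,J)=1$. By the prime number theorem for progressions, the number of them up to $x$ is, for large $x$, at least a positive constant times
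$$\sum_{m\leqslant x^{1/3},\ \gcd(m,J)=1}\frac{x}{m\log x}.$$
So they have positive lower density. For one of them, a group $G$ of order $an$ acts in genus $n+1$, with some signature $(h;m_1,\ldots,m_r)$ of measure $2/a$.

As $p>am$, the Sylow $p$-subgroup of $G$ has order $p$ and is normal. By the Schur--Zassenhaus theorem it has a complement. Hence $G$ maps onto $\mathbb F_p\rtimes\chi(G)$, where $\chi:G\to\mathbb F_p^*$ describes the conjugation action.

Suppose $h=0$. Since $\gcd(m_j,p-1)\leqslant2$, this quotient is $\Z/p$ or $\mathbf D_p$. Since $p\nmid m_j$, each elliptic generator maps to the identity or to a reflection. The images generate the quotient and have product $1$, so at least four of them are reflections. In conclusion, either $h\geqslant1$, or $\chi=-1$ on at least four elliptic generators, whose periods are then even.

If $a$ is odd, all the periods are odd, so $h\geqslant1$. Then $a=1$, or $a=3$ and the signature is $(1;3)$. If $a>4$ is even, the measure is less than $1/2$. Then $h=0$ and there are exactly four periods, all even. The only possibilities are $(0;2,2,2,6)$ with $a=6$ and $(0;2,2,2,4)$ with $a=8$.

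For $a\in\{3,6,8\}$, the group $G$ has a normal subgroup of order $n$, because $\gcd(n,210)=1$. For $a=3$ and $a=6$ this follows from Burnside's transfer theorem. For $a=8$ it follows from Frobenius' normal complement theorem, since $3$ and $7$ are the only odd primes that can divide the order of the automorphism group of a group of order dividing $8$. The quotient has order $a$, and the elliptic generators keep their orders in it.
\begin{enumerate}
\item If $a=3$, a commutator in $\Z/3$ would have order $3$.
\item If $a=6$, the quotient would be cyclic of order $6$ and generated by involutions.
\item If $a=8$, the quotient is $\mathbf D_4$. The character $\chi$ factors through it and equals $-1$ on all four generators. A character of $\mathbf D_4$ that is $-1$ on the elements of order $4$ is $-1$ on exactly two involutions, and these commute. So the product of the first three generators cannot have order $4$.
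\end{enumerate}
All three cases are impossible, and therefore $a\in\{1,2,4\}$. \qed

\section{Proof of Theorem \ref{wiman}}

Only the sequences of Theorem \ref{fourteen} need to be considered. We first discard twelve of them.

The sequences $4g-4$, $2g-2$ and $g-1$ are realised in every genus by the two-dimensional dihedral family above. The sequences $4g+4$, $2g+2$, $g+1$ and $4g$, $2g$, $g$ are realised, respectively, by the one-parameter families
$$y^2=x^{2g+2}+\lambda x^{g+1}+1\quad\mbox{and}\quad y^2=x(x^{2g}+\lambda x^g+1).$$
If $g=2n$, the ske $(y,yx^{-n-1},x^n,x)$ of $\mathbf D_{3n}$ has signature $(0;2,2,3,3n)$. It gives a one-dimensional family for $3g$, as in \cite{RS}. For $8g+8$ there are two surfaces in each large genus $g\equiv3 \bmod 4$, by \cite{K91}.

For $2g+1$ we have $\mu=1$ and $f=3$. Take $\Pi=\Lambda$ of signature $(0;\infty^3)$. By Lemma \ref{eigen}, this is the base of $N\prod_{p\mid N}(1-2/p)$ members of $\cN(\Lambda,N)$. As $N$ is odd, this number tends to infinity, and so does $\nu(g)$, by \eqref{mult}.

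\subsection*{The sequence $8g$}
Here $\mu=1/4$ and $f=2$. The only signature with cusps of measure $1/4$ is $(0;2,4,\infty)$. By Proposition \ref{cusps}, for large $g$ the action has signature $(0;2,4,4g)$. So the surface has an automorphism of order $4g$, and for $g>3$ this characterises $W_{g,2}$; see \cite{Na} and \cite{K97}.

\subsection*{The sequence $4g+2$}
Here $\mu=1/2$ and $f=3$. We compute the formula of Theorem \ref{count}, which recovers Kulkarni's result. Let $g$ be large.

If $c\geqslant2$, then $G$ fixes a point of $B$ and is cyclic. The surface is then $W_{g,1}$, by \cite{Na}.

If $c=1$, fertility forces $D=3$ and $Q\cong\Z/3$. The signatures of measure $1/2$ with one cusp are $(0;3,6,\infty)$, $(0;4,4,\infty)$ and $(0;2,2,2,\infty)$. Only the first one admits such a base. This base is unique and has signature $(0;2,\infty^3)$. Thus $A$ is generated by $\delta_1,\delta_2,\delta_3$, which $Q$ permutes cyclically, and their sum is the elliptic class, of order two.

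By Lemma \ref{eigen}, the groups $\Gamma$ correspond to the triples $(1,u,u^2)$ modulo $k=N/3$ with $u^3=1$ and $1+u+u^2=k/2$. Since $k/2$ is odd, they correspond to the roots of $u^2+u+1$ modulo $(2g+1)/3$.

A Fuchsian group properly containing $\Lambda$ would have signature $(0;2,4,\infty)$ or $(0;2,3,\infty)$, and neither has an element of order $6$. So each of these groups $\Gamma$ has normaliser $\Lambda$, and $\Nor(\Lambda)=\Lambda$. The corresponding surfaces are therefore pairwise non-isomorphic. Their full automorphism groups have signature $(0;3,6,N/3)$, so none of them is $W_{g,1}$. With $M=54$ we obtain
$$\nu(g)=\begin{cases}1+\psi_3(N)&\mbox{if }\gcd(N,54)\in\{6,18\},\\ 1&\mbox{otherwise.}\end{cases}$$
For almost every $g$, the integer $N$ has an odd prime divisor congruent to $2$ modulo $3$, and then $\nu(g)=1$. On the other hand, $\nu(g)=3$ whenever $2g+1=3p$ with $p\equiv1 \bmod 3$ a large prime. \qed

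\end{document}
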